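\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\title[Non-scattering wave maps by evolution from the axis]{Non-scattering wave maps with prescribed length scale, by evolution from the axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Pillai's theorem on 1-equivariant wave maps from $\mathbb{R}^{1+2}$ to $\mathbb{S}^{2}$ which split, as $t\to\infty$, into radiation and a soliton with a prescribed shrinking, growing or oscillating length scale. We use the radius as the evolution variable, so that the length scale becomes part of the Cauchy data on the axis. The solution then comes from d'Alembert's formula and one contraction in a weighted supremum norm. The argument uses only two derivatives of the length scale, covers all powers $t^{b}$ with $b\leq\frac13$, and improves the energy estimate of the remainder by a logarithm.
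\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Wave maps $\Phi:\mathbb{R}^{1+2}\to\mathbb{S}^{2}$ are the critical points of $\int(|\nabla_{x}\Phi|^{2}-|\partial_{t}\Phi|^{2})\,dx\,dt$. In polar coordinates $(r,\theta)$, a 1-equivariant map has the form
$$\Phi_{u}=(\sin u\cos\theta,\ \sin u\sin\theta,\ \cos u),\qquad u=u(t,r),$$
and it is a wave map when
\begin{equation}\label{wm}
-\partial_{t}^{2}u+\partial_{r}^{2}u+\frac1r\partial_{r}u-\frac{\sin(2u)}{2r^{2}}=0,\qquad r>0.
\end{equation}
The solitons $Q_{\frac1\lambda}(r)=2\arctan(r/\lambda)$, $\lambda>0$, are static solutions of degree one. The Cauchy problem was treated by Shatah and Tahvildar-Zadeh \cite{stz}. As in \cite{p2}, a \emph{finite energy solution} is a distributional solution of \eqref{wm} with $\Phi_{u}\in C^{0}_{t}\dot H^{1}(\mathbb{R}^{2})$ and $\partial_{t}\Phi_{u}\in C^{0}_{t}L^{2}(\mathbb{R}^{2})$. Radiation is described by the linear equation
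\begin{equation}\label{lin}
-\partial_{t}^{2}v+\partial_{r}^{2}v+\frac1r\partial_{r}v-\frac{v}{r^{2}}=0,
\end{equation}
which conserves $E(v,\partial_{t}v)$, where
$$E(v_{0},v_{1})=\pi\int_{0}^{\infty}\Big(v_{1}^{2}+(\partial_{r}v_{0})^{2}+\frac{v_{0}^{2}}{r^{2}}\Big)\,r\,dr.$$

C\^ote, Kenig, Lawrie and Schlag \cite{ckls} showed that a global degree one solution with less than three times the energy of a soliton is asymptotic to the sum of $Q_{\frac{1}{\lambda(t)}}$ and a solution of \eqref{lin}, for some $\lambda(t)=o(t)$. This leaves open which functions $\lambda$ occur. Pillai obtained logarithmically decaying scales in \cite{p1}, and in \cite{p2} he realized every member of the following class $\Lambda$. A positive function $\lambda\in C^{\infty}((50,\infty))$ belongs to $\Lambda$ if, for some $T_{\lambda}>100$ and all $t\geq T_{\lambda}$,
\begin{equation}\label{Lambda}
-\frac{C_{l}}{t}\leq\frac{\lambda'(t)}{\lambda(t)}\leq\frac{C_{u}}{t},\qquad \frac{|\lambda^{(k)}(t)|}{\lambda(t)}\leq\frac{C_{k}}{t^{k}}\quad(k\geq2).
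\end{equation}
Here the constants are nonnegative, $C_{u}<\frac1{30}-\frac{C_{l}}{5}$, and $C_{l},C_{u},C_{2}$ obey two more smallness conditions, which involve the spectral measure and the transference operator of \cite{kst}. We will not use those two conditions. Our purpose is to give an elementary proof of Pillai's theorem, in the following stronger form.

\begin{theorem}\label{main}
Let $0\leq a\leq\frac13$ and $T,K\geq1$. Suppose that $\lambda\in C^{2}([T,\infty))$ is positive, and that
\begin{equation}\label{hyp}
\lambda(t)\leq Kt^{a},\qquad t|\lambda'(t)|+t^{2}|\lambda''(t)|\leq K\lambda(t),\qquad t\geq T.
\end{equation}
Then \eqref{wm} has a finite energy solution on $t\geq T_{0}:=T+1$ of the form
\begin{equation}\label{decomp}
u(t,r)=Q_{\frac{1}{\lambda(t)}}(r)+u_{e}(t,r)+v_{rad}(t,r),
\end{equation}
where $v_{rad}$ solves \eqref{lin}, $E(v_{rad},\partial_{t}v_{rad})<\infty$, and
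\begin{equation}\label{rate}
E\Big(u_{e},\partial_{t}\big(Q_{\frac{1}{\lambda(t)}}+u_{e}\big)\Big)\leq\frac{C\log t}{t^{2-2a}},\qquad t\geq T_{0}.
\end{equation}
Moreover, $u(t,r)/r\to2/\lambda(t)$ as $r\to0$, and $u(t,r)\to\pi$ as $r\to\infty$.
\end{theorem}

\begin{corollary}[{Pillai \cite[Theorem 1.1]{p2}}]\label{cor}
For each $\lambda\in\Lambda$ there are $T_{0}>0$ and a finite energy solution of \eqref{wm} on $t\geq T_{0}$ of the form \eqref{decomp}, where $v_{rad}$ solves \eqref{lin}, $E(v_{rad},\partial_{t}v_{rad})<\infty$, and the left-hand side of \eqref{rate} is at most $C\log^{2}(t)/t^{2-2C_{u}}$.
\end{corollary}
\begin{proof}
Integrating \eqref{Lambda} gives $\lambda(t)\leq\lambda(T_{\lambda})(t/T_{\lambda})^{C_{u}}$. So \eqref{hyp} holds with $a=C_{u}<\frac1{30}$ and $T=T_{\lambda}$, and Theorem \ref{main} applies.
\end{proof}

\noindent\textit{Remark 1}. The constant $K$ need not be small. The theorem applies to $t^{b}$ and to $t^{b}(2+\sin(\omega\log t))$, for all $b\leq\frac13$ and $\omega\in\mathbb{R}$. It also applies to $t^{\frac13\sin(\log\log t)}$, which oscillates between $t^{-1/3}$ and $t^{1/3}$. We do not claim that the exponent $\frac13$ is optimal.

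\medskip
\noindent\textit{Remark 2}. The proof in \cite{p2} builds an accurate approximate solution by matched asymptotic expansions, and corrects it using the distorted Fourier transform. Beyond the theorem, it yields explicit leading terms for $u_{e}$ and $v_{rad}$, and $H^{2}$ control of the last correction. We do not pursue this extra information, and we do not claim that our solutions coincide with those of \cite{p2}.

\medskip
\noindent\textit{Remark 3}. Several of our ideas have precedents. Exchanging space and time in a one-dimensional wave equation is a classical device in control theory; see Zuazua \cite{z}, and Sarac and Zuazua \cite{sz}. Krieger, Schlag and Tataru \cite{kst} solve for the successive corrections in their approximate solution with vanishing data on the axis. In \cite{p2}, a \emph{linear} wave vanishing at $t=0$ is recovered from its slope on the axis, and our construction may be viewed as a nonlinear version of that step. Combining a positive wave kernel with a weighted supremum norm goes back at least to John \cite{john}. What we add is that the full nonlinear equation can be solved in this way, globally and with finite energy, thanks to the weight in Lemma \ref{weight}.

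\medskip
We close the introduction with some other related work. Finite time blow-up for \eqref{wm} was obtained in \cite{kst} and by Rapha\"el and Rodnianski \cite{rr}. Jendrej, Lawrie and Rodriguez \cite{jlr} prescribe the radiation of a blow-up solution and deduce the rate by modulation theory. The soliton resolution for \eqref{wm} is due to Duyckaerts, Kenig, Martel and Merle \cite{dkmm}, and Jendrej and Lawrie \cite{jl} proved it in all equivariance classes. In higher equivariance classes, solutions with arbitrarily many bubbles were recently constructed by Krieger and Palacios \cite{kp} and by Hwang and Kim \cite{hk}. For the quintic wave equation on $\mathbb{R}^{1+3}$, global solutions with a growing or shrinking soliton were constructed by Donninger and Krieger \cite{dk} and by Pillai \cite{p3}. None of the results cited in this introduction is used in the proof.

\section{Notation}
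Fix $a,T,K,\lambda$ as in Theorem \ref{main}, and abbreviate $Q(t,r)=Q_{\frac{1}{\lambda(t)}}(r)$. We fix smooth cutoffs $\chi,\psi:\mathbb{R}\to[0,1]$ with
$$\chi(x)=\begin{cases}1,&x\leq\frac12,\\0,&x\geq1,\end{cases}\qquad\qquad\psi(t)=\begin{cases}0,&t\leq T,\\1,&t\geq T_{0}.\end{cases}$$
Constants $C$ depend only on these choices. We write $L^{2}$ for $L^{2}((0,\infty),r\,dr)$, and $\Omega$ for the quadrant $\{t>0,\ r>0\}$.

Let $\mathcal{H}$ be the space of pairs with $E<\infty$, normed by $\sqrt{E}$. The substitution $v\mapsto ve^{i\theta}$ turns \eqref{lin} into the free wave equation on $\mathbb{R}^{1+2}$, and $E$ into its energy. Hence the flow $S(t)$ of \eqref{lin} is a strongly continuous group of isometries of $\mathcal{H}$.

\section{Summary of the Proof}
We look for $u=U+r^{-1/2}w$, where $U$ is the soliton $Q$, cut off to equal $\pi$ for $r\geq t$. Then \eqref{wm} becomes a one-dimensional wave equation
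$$\partial_{r}^{2}w-\partial_{t}^{2}w=G(w).$$
Because the nonlinearity in \eqref{wm} is a sine, $G$ is globally Lipschitz in $w$, with constant $\frac{5}{4r^{2}}$, whatever $\lambda$ may be.

We solve this equation on $\Omega$ in the direction of increasing $r$, with Cauchy data $w=\partial_{r}w=0$ at $r=0$ and boundary condition $w=0$ at $t=0$. The Cauchy data force $u$ to have exactly the slope $2/\lambda(t)$ on the axis, so there is no modulation equation to solve. The solution operator $\I$ of the linear problem has a nonnegative kernel, and we exhibit a weight $B$ with $\I(B/r^{2})\leq\frac{18}{25}B$. Since $\frac54\cdot\frac{18}{25}<1$, the map $w\mapsto\I(G(w))$ is a contraction in the norm $\sup|w|/B$. The boundary condition at $t=0$ allows $B$ to decay as $r\to\infty$. The resulting bounds show that $u$ has finite energy.

We then return to $t$ as the evolution variable. The pointwise bounds show that $r^{-1/2}w$ solves \eqref{lin} up to a source of size $t^{a-2}\sqrt{\log t}$ in $L^{2}$. Integrating this source in time produces both $v_{rad}$ and the estimate \eqref{rate}.

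\section{Construction of the Ansatz}
For $t\geq T$, define the ansatz and its error term by
$$U=\pi-\chi\Big(\frac rt\Big)(\pi-Q),\qquad F=\partial_{t}^{2}U-\partial_{r}^{2}U-\frac1r\partial_{r}U+\frac{\sin(2U)}{2r^{2}}.$$
We will estimate them in terms of
$$m(t,r)=\min\Big\{1,\frac{t^{a}}{r}\Big\}\mathbf{1}_{\{r\leq t\}}.$$
The inequality $\min\{1,x\}\leq\sqrt x$ and direct integration give
\begin{equation}\label{m}
\sqrt r\,m\leq t^{a/2},\qquad\int_{0}^{\infty}m^{4}\,dr\leq\tfrac43t^{a},\qquad\|m(t)\|_{L^{2}}^{2}\leq t^{2a}\big(\tfrac12+\log t\big).
\end{equation}

\begin{lemma}\label{ansatz}
We have
\begin{align}
|\sin U|+t|\partial_{t}U|+t^{2}|F|&\leq Cm,&&t\geq T,\label{Upt}\\
E(U-Q,\partial_{t}U)&\leq Ct^{2a-2}\log t,&&t\geq T_{0}.\label{Uen}
\end{align}
\end{lemma}
\begin{proof}
The soliton satisfies $r\partial_{r}Q=\sin Q$ and $\partial_{t}Q=-\frac{\lambda'}{\lambda}\sin Q$. Differentiating once more and using \eqref{hyp}, we obtain
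\begin{equation}\label{Q}
t^{j}|\partial_{t}^{j}Q|+r^{j}|\partial_{r}^{j}Q|\leq C\sin Q\quad(j=1,2),\qquad 0\leq\sin Q\leq\pi-Q\leq\frac{2Kt^{a}}{r}.
\end{equation}
For $r\leq t/2$ we have $U=Q$, $F=\partial_{t}^{2}Q$ and $\sin Q\leq Cm$, so \eqref{Upt} holds. For $t/2\leq r\leq t$ we have $m\geq t^{a-1}$, while \eqref{Q} gives
$$|\partial_{t}^{j}(\pi-U)|+|\partial_{r}^{j}(\pi-U)|\leq Ct^{a-1-j},\qquad j=0,1,2.$$
Since $|\sin U|$ and $\frac12|\sin(2U)|$ are at most $|\pi-U|$, \eqref{Upt} holds here too. For $r\geq t$ we have $U=\pi$, and the left-hand side of \eqref{Upt} vanishes.

The function $U-Q=(1-\chi(r/t))(\pi-Q)$ is supported in $r\geq t/2$, and $|U-Q|+r|\partial_{r}(U-Q)|\leq Ct^{a}/r$ by \eqref{Q}. Thus $E(U-Q,0)\leq Ct^{2a-2}$. The bound on $\|\partial_{t}U\|_{L^{2}}$ needed for \eqref{Uen} follows from \eqref{Upt} and \eqref{m}.
\end{proof}

\section{Constructing the exact solution}
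\subsection{The equation for the remainder}
If $\eps=r^{-1/2}w$, then $\sqrt r\,(\partial_{r}^{2}\eps+\frac1r\partial_{r}\eps)=\partial_{r}^{2}w+\frac{w}{4r^{2}}$. Therefore $U+\eps$ solves \eqref{wm} for $t>T_{0}$ provided that
\begin{equation}\label{weq}
\partial_{r}^{2}w-\partial_{t}^{2}w=G(w):=\psi(t)\left(\sqrt r\,F+\frac{\sin(2U+2r^{-1/2}w)-\sin(2U)}{2r^{3/2}}-\frac{w}{4r^{2}}\right)
\end{equation}
on $\Omega$. It is understood that $G=0$ for $t\leq T$. The derivative of $G$ with respect to $w$ is $\psi(t)r^{-2}\big(\cos(2U+2r^{-1/2}w)-\frac14\big)$. Together with \eqref{Upt} and \eqref{m}, this gives the only two bounds on $G$ that we need:
\begin{equation}\label{G}
|G(w_{1})-G(w_{2})|\leq\frac{5}{4r^{2}}|w_{1}-w_{2}|,\qquad|G(0)|\leq Ct^{\frac a2-2}\,\mathbf{1}_{\{t\geq1,\ r\leq t\}}.
\end{equation}

For a function $g$ on $\Omega$, set
\begin{equation}\label{I}
\I g(t,r)=\frac12\int_{0}^{r}\int_{|t-r+\rho|}^{t+r-\rho}g(s,\rho)\,ds\,d\rho.
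\end{equation}
The lower limit of the inner integral never exceeds the upper one, so $\I$ preserves inequalities.

Suppose that $g$ is bounded and continuous, and vanishes for $t\leq1$. Extend $g$ to be odd in $t$. The absolute value in \eqref{I} can then be dropped, and \eqref{I} is d'Alembert's formula with $t$ and $r$ exchanged. In particular, $\I g\in C^{1}(\Omega)$ and
\begin{equation}\label{dI}
(\partial_{r}\pm\partial_{t})\I g(t,r)=\int_{0}^{r}g\big(t\pm(r-\rho),\rho\big)\,d\rho.
\end{equation}
Applying $\partial_{r}\mp\partial_{t}$ shows that $(\partial_{r}^{2}-\partial_{t}^{2})\I g=g$ in the sense of distributions.

\subsection{The weight}
Let $p=t+r$ and $q=t-r$, and define
$$B=\begin{cases}p^{-1/6}\big(p^{1/6}-q^{1/6}\big)^{2},&r\leq t,\\[2pt] 2^{1/6}\,t\,r^{-5/6}=(p+q)(p-q)^{-5/6},&r\geq t.\end{cases}$$
Both expressions equal $p^{1/6}$ when $r=t$, so $B$ is continuous and positive on $\Omega$.

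\begin{lemma}\label{weight}
On $\Omega$ we have
\begin{equation}\label{key}
\I\Big(\frac{B}{r^{2}}\Big)\leq\frac{18}{25}B.
\end{equation}
Also, $B/r^{2}\leq4(t+r)^{-11/6}$ on $\Omega$, and $B/r^{2}\geq\frac19(t+r)^{-11/6}$ for $r\leq t$.
\end{lemma}
\begin{proof}
For $r\neq t$, let $b=(\partial_{r}^{2}-\partial_{t}^{2})B=-4\partial_{p}\partial_{q}B$. We first prove the size estimates, together with the inequality $B/r^{2}\leq\frac{18}{25}b$.

For $r>t$ we have $b=\frac{55}{36}B/r^{2}$, and $\frac{55}{36}>\frac{25}{18}$. In this region $B/r^{2}\leq2^{1/6}r^{-11/6}\leq4p^{-11/6}$.

For $r<t$ we have $B=p^{1/6}-2q^{1/6}+p^{-1/6}q^{1/3}$. With $x=p^{1/6}$ and $y=q^{1/6}$, we have $2r=x^{6}-y^{6}$, and so
$$b=\frac{2}{9x^{7}y^{4}},\qquad\frac{B}{r^{2}}=\frac{4}{x\sigma^{2}},\qquad\text{where}\quad\sigma=x^{5}+x^{4}y+x^{3}y^{2}+x^{2}y^{3}+xy^{4}+y^{5}.$$
The size estimates follow from $x^{5}\leq\sigma\leq6x^{5}$. The inequality of arithmetic and geometric means, applied to the first five terms of $\sigma$, gives $\sigma\geq5x^{3}y^{2}$. Hence $B/r^{2}\leq\frac{4}{25}x^{-7}y^{-4}=\frac{18}{25}b$.

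It remains to check that $\I b=B$. We regard all functions as functions of $(p,q)$. Then \eqref{I} reads
$$\I b(p,q)=\frac14\int_{|q|}^{p}\int_{q}^{p'}b(p',q')\,dq'\,dp'.$$
For fixed $p$, the derivative $\partial_{p}B$ is absolutely continuous in $q\in[-p,p]$. Indeed, it is continuous at $q=0$, where both formulas give $\frac16p^{-5/6}$, and the singularity $q^{-2/3}$ of $b$ is integrable. For $q\geq0$ we have $\partial_{p}B=\frac16(p^{-5/6}-p^{-7/6}q^{1/3})$, which vanishes at $q=p$. Therefore
$$\I b(p,q)=\int_{|q|}^{p}\partial_{p}B(p',q)\,dp'=B(p,q)-B(|q|,q)=B(p,q).$$
The last equality holds because $p=|q|$ means $r=0$ or $t=0$, and $B$ extends continuously by zero to both of these half-lines.
\end{proof}

\subsection{The fixed point}
\begin{proposition}\label{fixed}
Equation \eqref{weq} has a distributional solution $w\in C^{1}(\Omega)$ such that
\begin{align}
|w(t,r)|&\leq Cr^{2}(t+r)^{-11/6},\label{w1}\\
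|\partial_{t}w(t,r)|+|\partial_{r}w(t,r)|&\leq C(1+|t-r|)^{-5/6},\label{w2}\\
|w(t,r)|&\leq Cr^{2}t^{\frac a2-2}\qquad\text{if }r\leq t/2.\label{w3}
\end{align}
\end{proposition}
\begin{proof}
Let $Z$ be the Banach space of continuous functions on $\Omega$ for which $\|w\|_{Z}=\sup_{\Omega}|w|/B$ is finite. Since $a\leq\frac13$, we have $\frac a2-2\leq-\frac{11}{6}$. So \eqref{G} and the lower bound in Lemma \ref{weight} give $|G(0)|\leq CB/r^{2}$. For $w\in Z$, it follows that $G(w)$ is continuous, vanishes for $t\leq1$, and satisfies
\begin{equation}\label{Gw}
|G(w)|\leq C(1+\|w\|_{Z})\frac{B}{r^{2}}\mathbf{1}_{\{t\geq1\}}\leq C(1+\|w\|_{Z})(1+t+r)^{-11/6}.
\end{equation}
By \eqref{key}, the map $w\mapsto\I(G(w))$ sends $Z$ to itself. By \eqref{G} and \eqref{key},
$$\|\I(G(w_{1}))-\I(G(w_{2}))\|_{Z}\leq\frac54\cdot\frac{18}{25}\,\|w_{1}-w_{2}\|_{Z}=\frac{9}{10}\|w_{1}-w_{2}\|_{Z}.$$
Let $w$ be the fixed point. It is $C^{1}$ and solves \eqref{weq}, by the discussion of \eqref{dI}. It satisfies \eqref{w1} by the upper bound in Lemma \ref{weight}.

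On the lines $s=t\pm(r-\rho)$ appearing in \eqref{dI}, we have $|s|+\rho\geq\max\{|t-r|,\rho\}$. Hence \eqref{Gw} gives
$$|(\partial_{r}\pm\partial_{t})w(t,r)|\leq C\int_{0}^{\infty}(1+|t-r|+\rho)^{-11/6}\,d\rho,$$
which proves \eqref{w2}.

For \eqref{w3}, fix $t$, and let
$$D=\{(s,\rho)\in\Omega:|s-t|+\rho\leq t/2\},\qquad M=\sup_{(s,\rho)\in D}\frac{|w(s,\rho)|}{\rho^{2}}.$$
By \eqref{w1}, $M$ is finite. Since $s\geq t/2$ on $D$, \eqref{G} gives $|G(w)|\leq\frac54M+Ct^{\frac a2-2}$ on $D$. If $(s,\rho)\in D$, the integral defining $\I(G(w))(s,\rho)$ is taken over a triangle of area $\rho^{2}$ which is contained in $D$. Therefore $M\leq\frac58M+Ct^{\frac a2-2}$, and \eqref{w3} follows.
\end{proof}

From now on $t\geq T_{0}$, and
$$\eps=r^{-1/2}w,\qquad u=U+\eps.$$
Then $u$ solves \eqref{wm}. By \eqref{w1}, $\eps=O(r^{3/2})$ as $r\to0$ and $\eps=O(r^{-1/3})$ as $r\to\infty$, which gives the two limits stated in Theorem \ref{main}. On each compact time interval, \eqref{w1} and \eqref{w2} show that
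$$|\partial_{t}\eps|+|\partial_{r}\eps|+\frac{|\eps|}{r}\leq C'r^{-1/2}(1+r)^{-5/6}\in L^{2},$$
with $C'$ depending on the interval. On such an interval, $\partial_{t}U$, $\partial_{r}U$ and $\sin(U)/r$ are bounded, and vanish for $r\geq t$. Thus
$$|\nabla_{t,x}\Phi_{u}|^{2}=(\partial_{t}u)^{2}+(\partial_{r}u)^{2}+\frac{\sin^{2}u}{r^{2}}$$
also has an integrable majorant. Since $u$ and $\eps$ are $C^{1}$ for $r>0$, dominated convergence shows that $u$ is a finite energy solution, and that $(\eps,\partial_{t}\eps)\in C^{0}([T_{0},\infty),\mathcal{H})$.

\section{Decomposition of the solution as in (\ref{decomp})}
We rewrite the equation for $\eps$ as
\begin{equation}\label{epseq}
\partial_{t}^{2}\eps-\partial_{r}^{2}\eps-\frac1r\partial_{r}\eps+\frac{\eps}{r^{2}}=f,\qquad f:=-F-\frac{\sin(2U+2\eps)-\sin(2U)-2\eps}{2r^{2}}.
\end{equation}

\begin{lemma}\label{source}
For $t\geq T_{0}$, we have $\|f(t)\|_{L^{2}}\leq Ct^{a-2}\sqrt{\log t}$.
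\end{lemma}
\begin{proof}
The numerator in the definition of $f$ equals $-4\int_{0}^{\eps}\sin^{2}(U+z)\,dz$, and $|\sin(U+z)|\leq|\sin U|+|z|$. So \eqref{Upt} gives
$$|f|\leq C\Big(\frac{m}{t^{2}}+\frac{m^{2}|\eps|}{r^{2}}+\frac{|\eps|^{3}}{r^{2}}\Big).$$
The first term has the required bound by \eqref{m}. For the second term, we use \eqref{w3} and \eqref{m} when $r\leq t/2$. When $t/2\leq r\leq t$, we use $m\leq2t^{a-1}$ and the bound $|\eps|\leq Ct^{-1/3}$ from \eqref{w1}. This gives
$$\Big\|\frac{m^{2}\eps}{r^{2}}\Big\|_{L^{2}}\leq Ct^{\frac a2-2}\Big(\int_{0}^{\infty}m^{4}\,dr\Big)^{1/2}+Ct^{2a-\frac{10}{3}}\leq Ct^{a-2}.$$
For the third term, \eqref{w1} gives
$$\Big\|\frac{\eps^{3}}{r^{2}}\Big\|_{L^{2}}^{2}\leq C\int_{0}^{\infty}\frac{r^{6}\,dr}{(t+r)^{11}}\leq Ct^{-4}.$$
Since $a\geq0$, the lemma follows.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Equation \eqref{epseq} says that $(\partial_{t}^{2}-\Delta_{x})(\eps e^{i\theta})=fe^{i\theta}$ away from the axis. This identity also holds across the axis. To see this, multiply a test function by $1-\chi(r/\delta)$ and let $\delta\to0$. The terms in which derivatives fall on the cutoff are $O(\delta^{3/2})$, because $\eps=O(r^{3/2})$. So Duhamel's formula for the free wave equation applies to $\vec\eps=(\eps,\partial_{t}\eps)\in C^{0}_{t}\mathcal{H}$:
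$$\vec\eps(t)=S(t-T_{0})\vec\eps(T_{0})+\int_{T_{0}}^{t}S(t-s)(0,f(s))\,ds.$$
By Lemma \ref{source}, $f\in L^{1}([T_{0},\infty),L^{2})$. We can therefore define a finite energy solution of \eqref{lin} by
$$(v_{rad},\partial_{t}v_{rad})(t)=S(t-T_{0})\vec\eps(T_{0})+\int_{T_{0}}^{\infty}S(t-s)(0,f(s))\,ds.$$
Subtracting the two formulas, we obtain
\begin{equation}\label{scatter}
E\big(\eps-v_{rad},\partial_{t}(\eps-v_{rad})\big)\leq\pi\Big(\int_{t}^{\infty}\|f(s)\|_{L^{2}}\,ds\Big)^{2}\leq Ct^{2a-2}\log t.
\end{equation}
Finally, let $u_{e}=u-Q-v_{rad}$, so that \eqref{decomp} holds. Then
$$\big(u_{e},\partial_{t}(Q+u_{e})\big)=(U-Q,\partial_{t}U)+\big(\eps-v_{rad},\partial_{t}(\eps-v_{rad})\big),$$
and \eqref{rate} follows from \eqref{Uen} and \eqref{scatter}.
\end{proof}

\end{document}
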